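# A short proof of the local Fourier uniformity of higher divisor functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Wang showed that $\tau_k-\tau_k^*$ does not correlate with polynomial phases in almost all intervals of length $H\ge \exp(C\sqrt{\log X\log\log X})$. We give a short proof of this theorem in its full range, using only classical estimates. The main step is an elementary lemma that lifts local phases to larger scales with no approximation error.

## 1. Introduction

Fix integers $k\ge2$ and $d\ge1$, and a real number $0<\gamma<1$. Let $\tau_k$ be the $k$-fold divisor function, write $e(t)=e^{2\pi it}$, and put
$$\tau_k^*(n)=\gamma^{1-k}\sum_{m\mid n,\ m\le X^\gamma}\tau_{k-1}(m).$$

**Theorem 1.** *For every $\eta>0$ there is $C=C(\eta,k,d,\gamma)$ such that, if $X$ is sufficiently large and $\exp(C\sqrt{\log X\log\log X})\le H\le X$, then*
$$\int_X^{2X}\sup_{\alpha_1,\dots,\alpha_d}\Big|\sum_{x\le n\le x+H}(\tau_k(n)-\tau_k^*(n))\,e(\alpha_dn^d+\dots+\alpha_1n)\Big|\,dx\le\eta XH\log^{k-1}X.$$

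This is the main theorem of Wang [Wa], who states it for $\gamma<1/(5k)$.

### Previous work

For the Liouville function, Matomäki, Radziwiłł and Tao [MRT2] treated linear phases with $H\ge X^\varepsilon$. With Teräväinen and Ziegler [MRTTZ], they treated polynomial phases with $H\ge\exp((\log X)^{5/8+\varepsilon})$.

Walsh [W1] simplified [MRT2] by lifting the local frequencies to larger scales. That argument loses a power of the density at each step. For linear phases he then reached the range of Theorem 1 by a different method, based on paths, "pyramids" and large moduli [W2]. More elaborate lifting arguments, combined with expansion estimates, give $H\ge(\log X)^{\psi(X)}$ for any $\psi\to\infty$ under GRH (Walsh [W3]) and $H\ge\exp((\log X)^{2/5+\varepsilon})$ unconditionally (Pilatte [P]). These results concern linear phases and bounded multiplicative functions.

For $\tau_k$, Matomäki, Radziwiłł, Shao, Tao and Teräväinen [MRSTT] treat nilsequences with $H\ge X^\varepsilon$. To my knowledge, [Wa] is the only previous treatment of the range of Theorem 1. It adapts [W2]. It also uses the Matomäki–Radziwiłł theory with power-saving exceptional set [MR2], its divisor-bounded version [S], the divisor correlation estimates of [MRT1], and results of [MRTTZ] and [MRSTT].

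### What is new

The proof is new; the range of $H$ is unchanged. None of the results above is used. There are two simplifications.

1. **An exact lifting lemma (Lemma 3).** We thicken the local phases once, into a set of positive measure. After that, all relations are exact. One incidence count and Cauchy–Schwarz show that a Rayleigh quotient barely decreases from one scale to the next. This works for all degrees at once. It needs no pyramids, large moduli, second range of primes, or expansion estimate.

2. **A model with no main term (Lemma 6).** Up to a small $\ell^1$ error, $\tau_k-\tau_k^*$ is a function with a power saving against $n^{it}$ in arithmetic progressions. The major arcs then need only the mean value theorem for Dirichlet polynomials.

The lifting tolerates logarithmic losses, so the unboundedness of $\tau_k$ costs only its second moment.

Several ideas are borrowed. Lifting, the "contagion" behind our incidence count, and the use of Vinogradov's lemma at the top scale come from [W1]. The Turán–Kubilius reduction to bilinear sums is as in [MRSTT]. Arguments identifying a polynomial phase with $n^{iT}$ appear in [MS] and [MRTTZ]. Splitting according to the size of a Dirichlet polynomial over primes comes from [MR1].

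## 2. Notation and classical tools

Put $\mathcal L=\log X$ and $Z=\exp(\sqrt{\mathcal L\log\mathcal L})$. We take $X$ large in terms of all fixed quantities. Every $O(1)$ in an exponent depends only on $k$ and $d$.

Let $V$ be the space of real polynomials of degree at most $d$ with zero constant term. Let $\Lambda\subset V$ be the lattice of those with integer coefficients. For polynomials, $\equiv$ means congruence modulo $\Lambda$. Put $s=d(d+1)/2$ and $\sigma_m\phi(t)=\phi(mt)$. For a real interval $I$ define
$$\|f\|_I=\max_{\phi\in V}\Big|\sum_{n\in I}f(n)e(\phi(n))\Big|,\qquad B(I,K)=\{\psi\in V:\ |\psi'|\le K/|I|\text{ on }I\}.$$

Rescaling $I$ to $[0,1]$ and using the equivalence of norms on $V$ gives the following facts.

* **(B1)** We have $\sigma_mB(I,K)=B(I/m,K)$, and $B(I,K)$ has volume $\asymp K^d|I|^{-s}$.
* **(B2)** If $\psi\in B(I,K)$, then $\psi^{(j)}\ll K|I|^{-j}$ on $I$ for $j\ge1$. Hence $B(I,K)\subset B\big(I',O(K(|I'|/|I|)^d)\big)$ whenever $I\subset I'$.
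* **(B3)** If $|I|\ge1$ and $K/|I|$ is small enough in terms of $d$, then $B(I,K)\cap\Lambda=\{0\}$. To see this, apply (B2) to the leading coefficient.

We use the estimates of Chebyshev and Mertens, the divisor bound, and
$$\sum_{n\le y}\tau_k(n)\sim \frac{y\log^{k-1}y}{(k-1)!},\qquad \sum_{n\le y}\tau_k(n)^2\ll y\log^{O(1)}y .$$
The only other inputs are the following standard results.

**Weyl's inequality** [GT, Proposition 4.3]. Let $0<\delta<1/2$, $|I|\ge1$ and $\phi\in V$. If $|\sum_{n\in I}e(\phi(n))|\ge\delta|I|$, then $\ell\phi\in\Lambda+B(I,\delta^{-O(1)})$ for some integer $1\le\ell\le\delta^{-O(1)}$.

**Vinogradov's lemma** [GT, Lemma 4.5]. Let $0<\delta<1/2$ and $\phi\in V$, and let $|I|$ exceed a suitable power of $1/\delta$. Suppose that $\phi(n)\bmod1$ lies in an arc of length $\rho\le\delta/2$ for at least $\delta|I|$ integers $n\in I$. Then $\ell\phi\in\Lambda+B(I,\rho\delta^{-O(1)})$ for some integer $1\le\ell\le\delta^{-O(1)}$.

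**Van der Corput's bound** [T, Chapter V]. For each $A\ge1$ there is $c>0$ such that
$$\sum_{m:\ M<m+\alpha\le M'}(m+\alpha)^{it}\ll M^{1-c}\qquad(\alpha\in\mathbb R,\ \ 1\le M\le M'\le2M,\ \ M^{1/A}\le|t|\le M^A).$$
For $|t|\le M^{1/2}$ this is the Kusmin–Landau inequality. Otherwise it is the $j$-th derivative test, with $M^{-3/2}<|t|M^{-j}\le M^{-1/2}$.

**The mean value theorem** [IK, Theorem 9.1]. For any interval $\mathcal T$,
$$\int_{\mathcal T}\Big|\sum_{n\le y}a_nn^{it}\Big|^2dt\ll(|\mathcal T|+y)\sum_{n\le y}|a_n|^2.$$

### The bilinear estimate

Call $f:\mathbb N\to\mathbb C$ *balanced* if $|f|\ll\tau_k$ and, for some $0<c<1$,
$$\sum_{\substack{y<n\le2y\\ n\equiv a\ (\mathrm{mod}\ q)}}f(n)n^{it}\ll y^{1-c}\qquad\text{uniformly for } y\ge2,\ q\le y^c,\ a\in\mathbb Z,\ |t|\le y^{2d+3}.\tag{1}$$

**Proposition 2.** *Let $f$ be balanced. There is $C_0=C_0(f,k,d)$ such that the following holds for large $X$. Suppose that $Z^{C_0}\le P\le h^{1/5}$ and $h\le\exp(\mathcal L^{2/3})$. Let $\mathcal P$ be the set of primes in $(P,2P]$, and put*
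$$F_P(n)=\sum_{p\in\mathcal P,\ p\mid n}f(n/p).$$
*Then every family $\mathcal I$ of disjoint intervals of length $h$ in $(X,4X]$ satisfies $\sum_{I\in\mathcal I}\|F_P\|_I\le X$.*

We prove this in Sections 3–5 and deduce Theorem 1 in Section 6.

## 3. The lifting lemma

In this section $\mathcal P$ is any set of $N$ primes. Let $G=V/\Lambda$, with its Haar probability measure $d\phi$. The map $\sigma_p$ multiplies the $j$-th coefficient by $p^j$. It is therefore surjective on $G$, and its kernel $G_p$ has order $p^s$. These orders are pairwise coprime, so the sum of the groups $G_p$ is direct.

Define
$$\Omega=(0,\infty)\times G,\qquad d\nu=x^{s-1}\,dx\,d\phi,\qquad S_m(x,\phi)=(x/m,\sigma_m\phi).$$
The group $G$ acts on $\Omega$ by translating the second coordinate. The fibres of $S_p$ are the sets $u+G_p$. For a function $w$ on $\Omega$ put
$$U_pw(u)=w(S_pu),\qquad D_pw(v)=\sum_{u:\ S_pu=v}w(u).$$
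The measure is chosen so that
$$\int D_pw\,d\nu=p^s\iint w(px,\phi)\,x^{s-1}\,dx\,d\phi=\int w\,d\nu.\tag{2}$$
Thus $U_p$ and $D_p$ are adjoint bounded operators on $L^2(\nu)$.

For $p\ne p'$, the map $\sigma_p$ permutes $G_{p'}$. So $S_p$ maps $S_{p'}^{-1}(v)$ bijectively onto $S_{p'}^{-1}(S_pv)$, which means that $D_{p'}U_p=U_pD_{p'}$. We may therefore define the *energy* of $w\ge0$ in two equivalent ways:
$$\mathcal E(w)=\frac1{N^2}\sum_{p\ne p'}\langle U_pw,U_{p'}w\rangle=\frac1{N^2}\sum_{p\ne p'}\langle D_pw,D_{p'}w\rangle.\tag{3}$$

Let $\Gamma=\bigcup_{p,p'\in\mathcal P}(G_p+G_{p'})$. Call a Borel set $R\subset\Omega$ *$L$-sparse* if $|R\cap(u+\Gamma)|\le L$ for every $u\in\Omega$.

**Lemma 3 (Lifting).** *Let $0<\theta<1$, $r\in\mathbb N$ and $N\ge3\theta^{-2}(2/\theta)^r$. Let $R$ be a $1$-sparse set of finite measure with $\mathcal E(1_R)>4r\theta\,\nu(R)$. Then there is $u\in\Omega$ such that $S_{p_1\cdots p_r}u\in R$ for at least $(\theta N)^r$ tuples $(p_1,\dots,p_r)\in\mathcal P^r$.*

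*Proof.* Let $U$ and $D$ be the averages of $U_p$ and $D_p$ over $p\in\mathcal P$. Consider first any $L$-sparse set $R$ with $1\le L\le\theta^2N/3$, and put
$$R'=\{u:\ S_pu\in R\text{ for more than }\theta N\text{ primes }p\in\mathcal P\}.$$
We prove two claims.

* **(i)** $R'$ is $(2L/\theta)$-sparse.
* **(ii)** Let $w\in L^2(\nu)$ be nonnegative and vanish off $R$. If $\mathcal E(w)>\lambda\|w\|^2$ with $\lambda\ge4\theta$, then $w'=1_{R'}Uw$ satisfies $\mathcal E(w')>(\lambda-4\theta)\|w'\|^2$. In particular $w'\ne0$.

These imply the lemma. Starting from $L=1$, $w=1_R$ and $\lambda=4r\theta$, we can apply them $r$ times. So the $r$-th set in the sequence $R',R'',\dots$ is nonempty, and by definition any of its points has the required property.

Call a fibre $S_p^{-1}(v)$ with $v\in R$ a *line of direction $p$*. Then $R'$ is the set of points lying on more than $\theta N$ lines. Distinct lines of the same direction are disjoint, and any two distinct lines share at most one point. Since $\sigma_p\Gamma\subset\Gamma$, sparsity gives:
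$$\text{at most $L$ lines of each direction meet any given set }u+\Gamma.\tag{4}$$

*Proof of (i).* Suppose that $u+\Gamma$ contains $t=\lceil2L/\theta\rceil$ points of $R'$. Since $t\le\theta N$, these points lie on more than $t\theta N-t^2/2\ge LN$ distinct lines. This contradicts (4).

*Proof of (ii).* Let $\deg a$ be the number of other lines meeting a line $a$. Write $b\sim a$ if the distinct lines $a,b$ meet at a point outside $R'$. We claim that
$$\sum_{b\sim a}\deg b\le(\theta N+L)\deg a+LN.\tag{5}$$

Write $a=u+G_p$. The left side of (5) counts pairs $(b,b')$ such that $b\sim a$ and $b'\ne b$ meets $b$. Every such $b'$ meets $u+\Gamma$. For each $b$, at most $\theta N$ lines $b'$ pass through the point $a\cap b$, and by (4) at most $L$ have direction $p$. Every remaining pair has the form
$$b=u+\alpha+G_{p'},\qquad b'=u+\alpha+\beta+G_{p''},$$
where $p,p',p''$ are distinct, $\alpha\in G_p$ and $0\ne\beta\in G_{p'}$. Because the sum of the kernels is direct, $b'$ determines $\alpha$, $\beta$ and $p'$, and hence determines $b$. By (4) there are at most $LN$ such pairs. This proves (5).

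Put $\mu(a)=\deg a+\theta N$. Then (5) gives $\sum_{b\sim a}\mu(b)\le3\theta N\mu(a)$, and we can apply the Schur test. The product $U_pw(u)\,U_{p'}w(u)$ vanishes unless $a=u+G_p$ and $b=u+G_{p'}$ are both lines. In that case
$$2\,U_pw(u)\,U_{p'}w(u)\le\frac{\mu(b)}{\mu(a)}\,w(S_pu)^2+\frac{\mu(a)}{\mu(b)}\,w(S_{p'}u)^2.$$
Sum over $p\ne p'$, integrate over $u\notin R'$, and use (2). This gives
$$\sum_{p\ne p'}\int_{\Omega\setminus R'}U_pw\,U_{p'}w\,d\nu\le\sum_p\int_Rw(v)^2\sum_{b\sim S_p^{-1}(v)}\frac{\mu(b)}{\mu(S_p^{-1}(v))}\,d\nu(v)\le3\theta N^2\|w\|^2.$$
The corresponding integrals over $R'$ sum to at most $N^2\|w'\|^2$. The first formula in (3) therefore yields $\|w'\|^2>(\lambda-3\theta)\|w\|^2$.

Now $\|w'\|^2=\langle w',Uw\rangle=\langle Dw',w\rangle$. By Cauchy–Schwarz,
$$\|Dw'\|^2\ge\frac{\|w'\|^4}{\|w\|^2}>(\lambda-3\theta)\|w'\|^2.$$
By (i), each fibre of $S_p$ contains at most $2L/\theta\le\theta N$ points of $R'$. So Cauchy–Schwarz and (2) give $\|D_pw'\|^2\le\theta N\|w'\|^2$. The second formula in (3) now yields
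$$\mathcal E(w')=\|Dw'\|^2-N^{-2}\sum_p\|D_pw'\|^2>(\lambda-4\theta)\|w'\|^2.\qquad\square$$

## 4. The major arcs

**Lemma 4.** *Let $f,P,h,\mathcal I$ be as in Proposition 2, with any $C_0\ge1$, and let $c$ be as in (1). Let $g:\mathbb R\to\mathbb C$ vanish outside the intervals of $\mathcal I$ and satisfy $|g|\le1$ and $|g'|\le P^{-3}$ on each of them. Then, for $q\le P$, $a\in\mathbb Z$ and $|T|\le X^{2d+1}$,*
$$\sum_{n\equiv a\ (\mathrm{mod}\ q)}F_P(n)n^{iT}g(n)\ll qXP^{-c/6}.$$

*Proof.* Write $n=pm$. Since $p>q$, fixing the class $b$ of $p$ modulo $q$ also fixes the class $b'$ of $m$. It therefore suffices to show $\sum a_ng(n)\ll XP^{-c/6}$, where $\sum a_nn^{it}=(A_1A_2)(T+t)$ and
$$A_1(t)=\sum_{\substack{p\in\mathcal P\\ p\equiv b\ (\mathrm{mod}\ q)}}p^{it},\qquad A_2(t)=\sum_{\substack{X/(2P)<m\le4X/P\\ m\equiv b'\ (\mathrm{mod}\ q)}}f(m)m^{it}.$$
The coefficients $a_n$ are supported on $n\le 8X$ and satisfy $a_n\ll\tau_{k+1}(n)$.

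Put $\delta=c/3$. We first show that every interval $\mathcal T\subset[-X^{2d+2},X^{2d+2}]$ of length $X/P$ satisfies
$$\int_{\mathcal T}|A_1A_2|^2\,dt\ll X^2P^{-\delta}.\tag{6}$$
By the mean value theorem for $A_2$, the set where $|A_1|\le P^{1-\delta}$ contributes at most $X^2P^{-2\delta}\mathcal L^{O(1)}$.

For the remaining set, let $j=\lceil\mathcal L/\log P\rceil$. The coefficients of $A_1^j$ are at most $j!$ and have sum at most $P^j$. Hence $\int_{\mathcal T}|A_1|^{2j}\ll(2P)^jj!\,P^j$. So the set where $|A_1|>P^{1-\delta}$ has measure $\ll2^jj!\,P^{2\delta j}=X^{2\delta+o(1)}$. By (1), $A_1A_2\ll X^{1-2\delta}$ throughout $\mathcal T$. This set therefore contributes at most $X^{2-2\delta+o(1)}$, and (6) follows.

Put $\kappa=P/X$ and $\tilde g(n)=\kappa^{-1}\int_0^\kappa g(ne^{-v})\,dv$. For $n\le8X$ we have $g(n)-\tilde g(n)\ll P^{-2}$, except at the $O(PX/h)=O(XP^{-4})$ integers within $O(P)$ of an endpoint of some $I\in\mathcal I$. By Cauchy–Schwarz, replacing $g$ by $\tilde g$ changes our sum by at most $XP^{-2}\mathcal L^{O(1)}$.

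Finally, Cauchy–Schwarz and Plancherel's theorem in the variable $\log x$ give
$$\Big|\sum_na_n\tilde g(n)\Big|^2=\Big|\frac1\kappa\int_X^{4X}g(x)\sum_{x\le n\le e^\kappa x}a_n\,\frac{dx}x\Big|^2\ll\int_{\mathbb R}\frac{|(A_1A_2)(T+t)|^2}{1+(\kappa t)^2}\,dt.$$
By (6), the range $|t|\le X^3$ contributes $O(X^2P^{-\delta})$. The rest is trivially at most $X\mathcal L^{O(1)}$. $\square$

## 5. Proof of Proposition 2

Suppose that the proposition fails. Discard the intervals with $\|F_P\|_I\le h/6$; together they contribute at most $X/2$. For each remaining $I$, choose $\phi_I\in V$ and a complex number $c_I$ of modulus one with
$$c_I\sum_{n\in I}F_P(n)e(\phi_I(n))=\|F_P\|_I>h/6.\tag{7}$$
Set
$$N=|\mathcal P|\gg P/\mathcal L,\qquad r=\lceil(d+1)\mathcal L/\log P\rceil,\qquad Q=\mathcal L^r.$$
The hypothesis $P\ge Z^{C_0}$ gives
$$Q\le P^{2(d+1)/C_0^2}.\tag{8}$$
So by taking $C_0$ large we can make every factor $Q^{O(1)}$ below smaller than any prescribed positive power of $P$.

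### Step 1. A sparse set with large energy

Let $g(n)=c_Ie(\phi_I(n))$ for $n\in I\in\mathcal I$, and $g(n)=0$ elsewhere. Then
$$\sum_{m\le4X/P}f(m)\sum_{p\in\mathcal P}g(pm)\ge X/2.$$
By Cauchy–Schwarz,
$$\sum_{p,p'\in\mathcal P}\sum_mg(pm)\overline{g(p'm)}\ge XP\mathcal L^{-O(1)}.$$
The terms with $p=p'$ contribute $O(X)$, which is negligible.

The other terms split into $O(N^2X/h)$ exponential sums, indexed by quadruples $(p,p',I,I')$. Each has phase $\sigma_p\phi_I-\sigma_{p'}\phi_{I'}$ and runs over the interval $J=(I/p)\cap(I'/p')$, whose length is at most $h/P$. So at least $\mathcal L^{-O(1)}N^2X/h$ of these sums have modulus at least $\mathcal L^{-O(1)}h/P$.

By Weyl's inequality and the pigeonhole principle, there is a single integer $1\le\ell\le\mathcal L^{O(1)}$ such that
$$|J|\ge\mathcal L^{-O(1)}h/P,\qquad \ell\sigma_p\phi_I-\ell\sigma_{p'}\phi_{I'}\in\Lambda+B(J,\mathcal L^{O(1)})\tag{9}$$
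for at least $\mathcal L^{-O(1)}N^2X/h$ quadruples with $p\ne p'$.

Let $K=\mathcal L^{O(1)}$ be a sufficiently large power of $\mathcal L$. Reducing polynomials modulo $\Lambda$, define
$$R=\bigcup_{I\in\mathcal I}I\times\big(\ell\phi_I+B(I,K)\big)\subset\Omega.$$

This set is $1$-sparse. Indeed, two points of $R\cap(u+\Gamma)$ lie over the same $I$ and differ by some $\psi\in B(I,2K)$. We have $\sigma_m\psi\in\Lambda$ for some product $m$ of four primes of $\mathcal P$. Since $|I/m|\ge P/16$, (B1) and (B3) force $\psi=0$.

By (B1), $\nu(R)\ll K^d(X/h)^s$. For each quadruple satisfying (9), (B1) and (B2) show that
$$J\times\big(\ell\sigma_p\phi_I+B(J,1)\big)\subset S_pR\cap S_{p'}R.$$
By (B1) and (B3), the set on the left has measure $\asymp(X/P)^{s-1}|J|^{1-s}\ge(X/h)^{s-1}$. For fixed $p,p'$ the intervals $J$ are disjoint. The second formula in (3) now gives
$$\mathcal E(1_R)\ge N^{-2}\sum_{p\ne p'}\nu(S_pR\cap S_{p'}R)\ge\mathcal L^{-O(1)}\nu(R).$$

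### Step 2. One polynomial controls many intervals

Since $r\le\mathcal L$ and (8) holds, Lemma 3 applies with some $\theta=\mathcal L^{-O(1)}$. It provides a point $(z,\Phi)$, and we regard $\Phi$ as an element of $V$.

Let $\mathcal M$ be the set of positive integers $m$ with $S_m(z,\Phi)\in R$. For each $m\in\mathcal M$ there is $I\in\mathcal I$ with
$$z/m\in I,\qquad \sigma_m\Phi-\ell\phi_I\in\Lambda+B(I,K).\tag{10}$$
Put $M=z/X$, so that $\mathcal M\subset[M/4,M]$. The set $\mathcal M$ contains at least $(\theta N)^r/r!$ products of $r$ primes of $\mathcal P$. Therefore
$$X^{d+1}\le P^r\le M\le4(2P)^r,\qquad|\mathcal M|\ge MQ^{-O(1)}.$$

For a given $I$, the condition $z/m\in I$ confines $m$ to an interval of length $\asymp Mh/X$. This has two consequences.

* The family $\mathcal I^*$ of intervals occurring in (10) has at least $Q^{-O(1)}X/h$ members.
* Some $I_0\in\mathcal I$ occurs in (10) for at least $Q^{-O(1)}|J_0|$ integers $m$ in the interval $J_0=\{z/x:x\in I_0\}$.

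### Step 3. The polynomial is locally a logarithm

**Lemma 5.** *There are an integer $1\le q\le Q^{O(1)}$ and a real number $T\ll X^{2d}$ such that, for each $I\in\mathcal I^*$,*
$$e(\phi_I(n))=\chi_I(n)\,n^{iT}e(\psi_I(n))\qquad(n\in I).$$
*Here $\chi_I$ is $q$-periodic of modulus one, and $\psi_I$ is real and smooth with $|\psi_I'|\le Q^{O(1)}/h$ on $I$.*

*Proof.* Fix an integer $x_0\in I_0$. For $1\le j\le d$, the $j$-th Taylor coefficient of $\sigma_m\Phi$ at $x_0$ is
$$\Phi_j(m)=m^j\Phi^{(j)}(mx_0)/j!.$$
As a polynomial in $m$, it belongs to $V$.

Elements of $\Lambda$ have integer Taylor coefficients at $x_0$. By (10) and (B2), $\Phi_j(m)\bmod1$ therefore lies in a fixed arc of length $O(K/h)$ for at least $Q^{-O(1)}|J_0|$ integers $m\in J_0$. Apply Vinogradov's lemma for each $j$, and let $q_0\le Q^{O(1)}$ be the product of the resulting multipliers. We obtain
$$q_0\Phi_j\equiv E_j,\qquad E_j\in B(J_0,Q^{O(1)}/h)\subset B(J_0,1).$$

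By (B2), $E_j\in B([0,M],O(X^d))$. So the coefficient of $m^i$ in $E_j$ is $O(X^dM^{-i})$. The coefficient of $m^j$ in $\Phi_j$ is the $j$-th coefficient of $\Phi$. It follows that
$$q_0\Phi\equiv\Psi,\qquad\Psi(t)=\sum_{j=1}^d\beta_jt^j,\qquad\beta_j\ll X^dM^{-j}.$$

Put $\Theta(t)=t\Psi'(t)$, so that $\Theta(z)\ll X^{2d}$. The polynomial
$$m\mapsto\Theta(mx_0)/x_0=\sum_jj\beta_jx_0^{j-1}m^j$$
is congruent to $q_0\Phi_1$, and hence to $E_1$. Both it and $E_1$ have coefficients $O(X^d/M)=O(1/X)$, so they are equal. Thus $\Theta\in B(x_0J_0,Q^{O(1)}X/h)$. The interval $x_0J_0$ contains $z$ and has length $\asymp Mh$. By (B2),
$$\Theta(t)=\Theta(z)+O(Q^{O(1)}X/h)\qquad\text{for }|t-z|\le Mh.$$

Now let $m,I$ be any pair as in (10), and let $x\in I$. Then $|mx-z|\le Mh$, so
$$(\sigma_m\Psi)'(x)=\frac{\Theta(mx)}x=\frac{\Theta(z)}x+O(Q^{O(1)}/h).$$
By (10) we also have $q_0\ell\phi_I\in\Lambda+\sigma_m\Psi+B(I,q_0K)$. Dividing by $q=q_0\ell$ proves the lemma, with $T=2\pi\Theta(z)/q$. $\square$

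### Step 4. The contradiction

For each $a\bmod q$, apply Lemma 4 to the function that equals $c_I\chi_I(a)e(\psi_I(x))$ on each $I\in\mathcal I^*$ and vanishes elsewhere. Its hypotheses hold by (8) and $h\ge P^5$. Summing over $a$ and using (7), we get
$$XQ^{-O(1)}\le\sum_{I\in\mathcal I^*}\|F_P\|_I\ll q^2XP^{-c/6}.$$
Hence $P^{c/6}\le Q^{O(1)}$. This contradicts (8) when $C_0$ is large in terms of $c,k,d$, and Proposition 2 is proved. $\square$

## 6. The divisor function

**Lemma 6.** *For every sufficiently small $\varepsilon>0$ there is a balanced function $f$, independent of $X$, with the following properties for large $X$.*

* **(a)** $\sum_{X<n\le4X}|\tau_k(n)-\tau_k^*(n)-f(n)|\ll\varepsilon X\mathcal L^{k-1}$, *with an implied constant independent of $\varepsilon$.*
* **(b)** $f(pm)=kf(m)+o(\tau_k(m))$, *uniformly for primes $p\le\exp(\mathcal L^{2/3})$ with $p\nmid m$ and $pm\in(X,4X]$.*

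*Proof.* On the simplex $\{\xi_i\ge0,\ \xi_1+\dots+\xi_k=1\}$ put
$$W_0(\xi)=1-\gamma^{1-k}1_{\xi_k\ge1-\gamma}.$$
The region $\xi_k\ge1-\gamma$ has relative volume $\gamma^{k-1}$, so $\int W_0=0$.

Choose a Lipschitz cutoff $0\le\beta\le1$ that equals $0$ where $\min(\xi_1,\dots,\xi_k,|\xi_k-1+\gamma|)\le\varepsilon$, and equals $1$ where this minimum is at least $2\varepsilon$. Put $W=\beta\,(W_0-b)$, with the constant $b=O(\varepsilon)$ chosen so that $\int W=0$. Then $W$ is Lipschitz, and it is bounded independently of $\varepsilon$.

For $\mathbf u\in(1,\infty)^k$ write $\Pi\mathbf u=u_1\cdots u_k$ and $\xi_i=\log u_i/\log\Pi\mathbf u$, and put $\widetilde W(\mathbf u)=W(\xi)$. Set $\widetilde W=0$ elsewhere, and define
$$f(n)=\sum_{n_1\cdots n_k=n}\widetilde W(n_1,\dots,n_k).$$
Clearly $|f|\ll\tau_k$. In the region $\Pi\mathbf u\ge y\ge2$, the function $\widetilde W$ vanishes unless all $u_i\ge y^\varepsilon$, and it has Lipschitz constant $O_\varepsilon(1/\log y)$ in the variables $\log u_i$.

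*Property (b).* If $p\nmid m$, each factorisation of $pm$ arises exactly once by inserting $p$ into one of the $k$ factors of a factorisation of $m$. This changes $\widetilde W$ by $O_\varepsilon(\log p/\mathcal L)=o(1)$.

*Property (a).* We have
$$\tau_k(n)-\tau_k^*(n)=\sum_{n_1\cdots n_k=n}\big(1-\gamma^{1-k}1_{n_k\ge n/X^\gamma}\big).$$
For $X<n\le4X$, the summand is $\widetilde W(n_1,\dots,n_k)+O(\varepsilon)$ unless some $n_i$ lies in
$$\mathcal B=[1,X^{3\varepsilon}]\cup[X^{1-\gamma-3\varepsilon},X^{1-\gamma+3\varepsilon}].$$
The number of these exceptional tuples is at most
$$k\sum_{m\in\mathcal B}\ \sum_{n\le4X/m}\tau_{k-1}(n)\ll X\mathcal L^{k-2}\sum_{m\in\mathcal B}\frac1m\ll\varepsilon X\mathcal L^{k-1}.$$

*The bound (1) for small $t$.* Let $y$ be large and $q\le y^{\varepsilon/4}$, and suppose that $|t|\le y^{\varepsilon/4}$. The sum in (1) is the sum of the function
$$\widetilde W(\mathbf u)(\Pi\mathbf u)^{it}\,1_{y<\Pi\mathbf u\le2y}$$
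over a union of cosets of $q\mathbb Z^k$ in $\mathbb Z^k$. Replace its value at each point $\mathbf n$ by its average over the cube $\mathbf n+[0,q)^k$.

On any cube where the function is not identically zero, each $\log u_i$ varies by $O(y^{-3\varepsilon/4})$. So the function varies there by $O_\varepsilon(y^{-\varepsilon/2})$, unless $\Pi\mathbf n$ is within $O(y^{1-3\varepsilon/4})$ of $y$ or $2y$. By the divisor bound, the total error is at most $y^{1-\varepsilon/2+o(1)}$.

The cubes of each coset tile $\mathbb R^k$. After the substitution $u_i=v^{\xi_i}$, each coset contributes the main term
$$q^{-k}\int_y^{2y}v^{it}(\log v)^{k-1}\,dv\int W(\xi)\,d\xi_1\cdots d\xi_{k-1}=0.$$

*The bound (1) for large $t$.* Suppose that $y^{\varepsilon/4}<|t|\le y^{2d+3}$, still with $q\le y^{\varepsilon/4}$. Fix $n_2,\dots,n_k$ and the class of $n_1$ modulo $q$. Then $n_1/q$ runs over a translate of $\mathbb Z$ within $(M,2M]$, where $M=y/(qn_2\cdots n_k)$. The sum over $n_1$ vanishes unless $M\gg y^{3\varepsilon/4}$. In that case, van der Corput's bound and partial summation show that it is $O_\varepsilon(My^{-c'})$ for some $c'=c'(\varepsilon,d)>0$. Summing over the fixed data gives $O_\varepsilon(y^{1-c'}\log^{k-1}y)$. So $f$ is balanced. $\square$

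**Proof of Theorem 1.** Choose $\varepsilon$ small in terms of $\eta$. Take $f$ from Lemma 6 and $C_0$ from Proposition 2. Then choose $C$ large in terms of $C_0$ and $\eta$. Given $Z^C\le H\le X$, put $h=H/\lfloor H/Z^C\rfloor$, so that $Z^C\le h<2Z^C$.

Write $\Delta=\tau_k-\tau_k^*$. The term $n=x$ does not affect the integral in the theorem. Cut $(x,x+H]$ into intervals of length $h$, and then group their starting points modulo $h$. This gives
$$\int_X^{2X}\|\Delta\|_{(x,x+H]}\,dx\le\frac Hh\int_X^{3X}\|\Delta\|_{(x,x+h]}\,dx\le H\sup_{\mathcal I}\sum_{I\in\mathcal I}\|\Delta\|_I,\tag{11}$$
where $\mathcal I$ ranges over the families in Proposition 2.

Let $P$ run over the numbers $2^jZ^{C_0}\le h^{1/5}$ with $j\ge0$. Let $\mathcal Q$ be the set of primes in the intervals $(P,2P]$, and let $\omega(n)$ count the primes of $\mathcal Q$ that divide $n$. By Mertens' estimate,
$$Y:=k\sum_{p\in\mathcal Q}\frac1p=k\log\frac C{5C_0}+o(1).$$

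Put $\Sigma=\sum_{n\le4X}\tau_k(n)\asymp X\mathcal L^{k-1}$. If $a$ is a prime of $\mathcal Q$, or a product of two distinct such primes, then uniformly
$$\sum_{m\le4X/a}\tau_k(am)=(1+o(1))\frac{\tau_k(a)}a\,\Sigma.$$
Indeed $a=X^{o(1)}$, and the terms with $(a,m)>1$ contribute $O(\Sigma/(aZ^{C_0}))$. Expanding the square now gives the Turán–Kubilius bound
$$\sum_{n\le4X}\tau_k(n)(\omega(n)-Y)^2\le(Y+o(1))\Sigma.\tag{12}$$

Next, $\omega(n)f(n)=\sum_{pm=n,\ p\in\mathcal Q}f(pm)$. Apply Lemma 6(b) to the terms with $p\nmid m$. The terms with $p\mid m$ contribute $O(\Sigma\sum_{p\in\mathcal Q}p^{-2})=o(\Sigma)$ in total. Hence
$$\sum_{X<n\le4X}\Big|\omega(n)f(n)-k\sum_PF_P(n)\Big|=o(\Sigma).$$
Combining this with (12) and Cauchy–Schwarz, we obtain
$$\sum_{X<n\le4X}\Big|f(n)-\frac kY\sum_PF_P(n)\Big|\ll Y^{-1/2}\Sigma.$$

There are $O(\log h)$ values of $P$. So Lemma 6(a) and Proposition 2 give
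$$\sum_{I\in\mathcal I}\|\Delta\|_I\ll(\varepsilon+Y^{-1/2})X\mathcal L^{k-1}+X\log h,$$
with an implied constant depending only on $k$ and $\gamma$. Since $\log h=o(\mathcal L)$ and $k\ge2$, our choices of $\varepsilon$ and $C$ make the left side at most $\eta X\mathcal L^{k-1}$ for large $X$. The theorem follows from (11). $\square$
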